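\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ent}{Ent}

\title{The height of weighted binary search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A weighted binary search tree is obtained by choosing the root among the keys $1,\ldots,n$ with probability proportional to its weight, and repeating this on both sides. Equal weights give the random binary search tree, whose height is asymptotic to $c^*\log n$ by a theorem of Devroye, and geometric weights give Mallows trees. We determine the height for all weights $w$. Uniformly in $n$ and $w$, and in every $L^p$, it equals $\Gamma+O(\sqrt{\Gamma}\log\Gamma)$, where $\Gamma=\Gamma(w)$ is the value of a deterministic variational problem of majorizing measure type. The error is optimal up to the logarithm. We deduce an extension of Devroye's theorem to independent keys with an arbitrary common law, a sharp lower bound in terms of entropy, and the height for every regenerative permutation that comes from a residual allocation model. For monotone weights we obtain a closed formula which contains the laws of large numbers for Mallows trees and for record-biased trees with $\theta\geq1$. This answers Corsini's question about a common framework for these two models.
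\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\geq1$ and positive weights $w=(w_1,\ldots,w_n)$, one for each \emph{key} in $[n]=\{1,\ldots,n\}$. The \emph{weighted binary search tree} $T_w$ is defined recursively. Its root is the key $k$ with probability $w_k/(w_1+\cdots+w_n)$. Given $k$, its left and right subtrees are independent weighted trees on the keys smaller than $k$ and on the keys larger than $k$. Equivalently, one samples keys independently with probabilities proportional to $w$, and inserts each key into a binary search tree when it first appears. This tree is also the weighted treap of Seidel and Aragon~\cite{SA}, the stationary state of the move-to-root rule of Allen and Munro~\cite{AM}, and the recursion tree of Quicksort on a long input with repeated keys~\cite{Wild}. We study its height $h(T_w)$, the largest distance from the root to a key.

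Write $c^*=4.311\ldots$ for the root of $c\log(2e/c)=1$ in $[2,\infty)$. For equal weights, Devroye~\cite{Dev} proved that the height is asymptotic to $c^*\log n$. For $w_j=q^j$ with $q\leq1$, the tree $T_w$ is the Mallows tree~\cite[Section~7]{EGW}, and Addario-Berry and Corsini~\cite{ABC} found the height $n(1-q)+c^*\log n$. For the closely related record-biased trees with parameter $\theta$, Corsini~\cite{Cor} found the height $\max\{c^*\log n,\,\theta\log(1+n/\theta)\}$. He asked for a framework containing both results, and suggested looking at trickle-down trees~\cite{EGW} or at regenerative permutations~\cite{PT}. In this article we find the height of $T_w$ with no assumption on $w$.

\medskip

Call $y\in\{0,\ldots,n\}$ a \emph{gap}. We think of it as lying between the keys $y$ and $y+1$, at position $x_y=w_1+\cdots+w_y$. For a gap $y$, a key $j$ and $r>0$, set
\[
d_{y,j}=\max\big\{|x_y-x_{j-1}|,\,|x_y-x_j|\big\},\qquad p_{y,j}=\frac{w_j}{d_{y,j}},\qquad B(y,r)=\big\{z:|x_z-x_y|\leq r\big\}.
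\]
Thus $d_{y,j}$ is the total weight of the keys between $y$ and $j$, with $j$ included. We will see that $p_{y,j}$ is the probability that a search for the gap $y$ visits $j$. For $a\in[0,1]$ and $p\in(0,1]$, let
\[
I(a,p)=a\log\frac ap+(1-a)\log\frac{1-a}{1-p}\quad\text{if }a>p,\qquad I(a,p)=0\quad\text{if }a\leq p.
\]
Let $m$ be a probability measure on the gaps, with full support. Say that $a\in[0,1]^n$ is \emph{$(m,y)$-feasible} if
\begin{equation}\label{eq:feasible}
\sum_{j:\,d_{y,j}\geq r}I(a_j,p_{y,j})\leq\log\frac1{m(B(y,r))}\qquad\text{for all }r>0,
\end{equation}
and define
\begin{equation}\label{eq:Gamma}
\Gamma(w)=\inf_m\,\max_{0\leq y\leq n}\,\max\Big\{a_1+\cdots+a_n:\ a\text{ is $(m,y)$-feasible}\Big\}.
\end{equation}
In \eqref{eq:feasible}, the left side is the cost of raising the probabilities $p_{y,j}$ to $a_j$ at distances above $r$. Nearby gaps share their distant ancestors, so this cost must be paid for by the number of balls of radius $r$, which the right side measures. We show in \eqref{eq:basic} that $\Gamma(w)\geq\log_2(n+1)$. Our main result is the following.

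\begin{thm}\label{thm:main}
There is a universal constant $C$ with the following property. Let $n\geq2$, $w\in(0,\infty)^n$ and $\Gamma=\Gamma(w)$. Then, for all $t\geq\log\Gamma$,
\[
\PP\Big(\big|h(T_w)-\Gamma\big|>C\sqrt{t\,\Gamma\log\Gamma}+Ct\Big)\leq e^{-t}.
\]
Consequently $\EE|h(T_w)-\Gamma|^p\leq C_p(\sqrt\Gamma\log\Gamma)^p$ for every $p>0$, and $h(T_w)/\Gamma(w)\to1$ in probability and in $L^p$ as $n\to\infty$, uniformly in $w$.
\end{thm}

The power of $\Gamma$ in the error cannot be lowered: for $w_j=2^{-j}$ the height has Gaussian fluctuations of order $\sqrt\Gamma$~\cite{ABC}.

Theorem~\ref{thm:main} also gives the height after a finite number of samples from any law $\mu$ on $\mathbb R$. Let $T_{\mu,N}$ be the binary search tree of $N$ independent samples from $\mu$, where repeated values are ignored. If $F$ is the distribution function of $\mu$, each atom $x$ defines an \emph{atom interval} $(F(x-),F(x))\subset[0,1]$. Start from the grid $\{0,1/N,\ldots,1\}$, and replace each grid point lying in an atom interval by the two endpoints of that interval. Let $w(\mu,N)$ be the list of distances between consecutive points of the resulting set.

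\begin{thm}\label{thm:iid}
For every $\epsilon>0$ there is an $n_0$ such that, for every law $\mu$ and every $N$ for which $w(\mu,N)$ has at least $n_0$ entries,
\[
\PP\left(\left|\frac{h(T_{\mu,N})}{\Gamma(w(\mu,N))}-1\right|>\epsilon\right)\leq\epsilon.
\]
\end{thm}

The remaining results are explicit. When the weights sum to one, write $\Ent(w)=\sum_jw_j\log(1/w_j)$.

\begin{thm}\label{thm:entropy}
There is a universal constant $C$ such that, whenever $w_1+\cdots+w_n=1$,
\[
c^*\Ent(w)-C\leq\Gamma(w)\leq c^*\log\frac1{\min_jw_j}+c^*.
\]
\end{thm}

For equal weights this gives $\Gamma=c^*\log n+O(1)$, so that we recover Devroye's theorem; our proofs do not use it. The mean depth of a key drawn from $w$ is at most $2\Ent(w)$~\cite{AM}. Hence, for all weights, the height is at least $c^*/2-o(1)$ times this mean depth, and equal weights attain the bound.

Next, let $\rho_k=w_k/(w_k+\cdots+w_n)$, which is the probability that $k$ lies on the rightmost path, and let
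\[
\Psi(w)=\max_{k\in[n]}\Big\{\rho_1+\cdots+\rho_k+c^*\log\frac1{\rho_k}\Big\}.
\]
Let $T_w^\flat$ be obtained from $T_w$ by replacing each left subtree of the rightmost path by an independent tree with equal weights on the same keys.

\begin{thm}\label{thm:monotone}
There is a universal constant $C$ with the following property. Let $n\geq2$, $w_1\geq\cdots\geq w_n>0$ and $\Psi=\Psi(w)$. Then, both for $T=T_w$ and for $T=T_w^\flat$,
\[
\PP\Big(\big|h(T)-\Psi\big|>C\sqrt\Psi\log\Psi\Big)\leq\frac C\Psi.
\]
\end{thm}

\begin{cor}\label{cor:examples}
Theorem~\ref{thm:monotone} has the following special cases.
\begin{enumerate}
\item[(i)] The Mallows tree with parameter $q\in(0,1]$ is $T_w$ for $w_j=q^j$, and
\[
\Psi(w)=n(1-q)+c^*\log n+O\big(\log(2+n(1-q))\big).
\]
\item[(ii)] The record-biased tree with parameter $\theta\geq1$ is $T_w^\flat$ for the weights with $\rho_k=\theta/(\theta+n-k)$, and
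\[
\Psi(w)=\max\big\{c^*\log n,\ \theta\log(1+n/\theta)\big\}+O(1).
\]
\item[(iii)] For the Zipf weights $w_j=j^{-s}$ with $s\in\mathbb R$ fixed, $h(T_w)/\log n\to\max\{1-s,\,c^*,\,c^*+s-1\}$ in probability.
\end{enumerate}
\end{cor}

The sum in (i) and the maximum in (ii) are therefore two instances of one formula.

Our last result concerns regenerative permutations. Let $V_1,V_2,\ldots$ be independent and identically distributed in $(0,1)$, and let $w_j=V_j\prod_{i<j}(1-V_i)$. Sample from this random distribution and list the positive integers in their order of appearance. Pitman and Tang~\cite{PT} showed that the resulting permutation is regenerative. Inserting the keys $1,\ldots,n$ in this order gives the tree $T_{(w_1,\ldots,w_n)}$. These weights need not be monotone, but to first order only their mean residual factor matters.

\begin{thm}\label{thm:regenerative}
There is a universal constant $C$ such that, for every $n\geq2$ and every law of $V_1$, with $\nu=n\EE[V_1]+c^*\log n$,
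\[
\PP\Big(\big|h(T_{(w_1,\ldots,w_n)})-\nu\big|>C\sqrt\nu\log\nu\Big)\leq\frac C\nu.
\]
\end{thm}

The law of $V_1$ may thus depend on $n$ in any way. Mallows trees are the case where $V_1$ is constant.

\subsection{Overview of the proofs}

Complete $T_w$ with its $n+1$ external leaves, and identify them from left to right with the gaps. Let $\xi_{y,j}$ be the indicator that the key $j$ is an ancestor of the gap $y$, and put
\[
D_y=\sum_{j\in[n]}\xi_{y,j},\qquad H=\max_yD_y=h(T_w)+1.
\]
The law of a single branch is given by a form of the classical independence of record indicators~\cite{Nev}.

\begin{prop}\label{prop:ancestors}
For each gap $y$, the variables $(\xi_{y,j})_{j\in[n]}$ are independent, and $\EE[\xi_{y,j}]=p_{y,j}$. They are jointly independent of the event that the root lies to the right of $y$.
\end{prop}

Given $m$, define the \emph{level} of the key $j$ seen from $y$ as $S_{y,j}=-\log m(B(y,d_{y,j}))$. It is a non-increasing function of $d_{y,j}$, so \eqref{eq:feasible} is equivalent to
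\begin{equation}\label{eq:levels}
\sum_{j:\,S_{y,j}\leq s}I(a_j,p_{y,j})\leq s\qquad\text{for all }s\geq0.
\end{equation}
The next lemma creates room in all of these constraints at once, at a small price. It is the source of the error term in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:shrink}
Let $a\in[0,1]^n$, $p\in(0,1]^n$, $S\in[0,\infty)^n$ and $\sigma\geq1$. Put $A=\sum_ja_j$ and $\kappa=\sum_jI(a_j,p_j)$. There is a vector $b$ with $0\leq b_j\leq a_j$ such that
\[
\sum_jb_j\geq A-\sigma\sqrt{2A(1+\log_+\kappa)}
\]
and, for all $s\geq0$,
\[
\Big(\sum_{j:\,S_j\leq s}I(b_j,p_j)\Big)^{1/2}\leq\bigg(\Big(\sum_{j:\,S_j\leq s}I(a_j,p_j)\Big)^{1/2}-\sigma\bigg)_+.
\]
\end{lemma}

The upper bound on $H$ is a chaining argument. The quantiles of an almost optimal measure $m$ give nested partitions of the gaps. A union bound over each partition shows that every branch of the tree nearly satisfies \eqref{eq:levels}.

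For the lower bound, the weights have no self-similarity that would let us embed a branching process. We instead take for $m$ a smoothed version of the law of the deepest gap. By \eqref{eq:Gamma}, some gap $y$ has a feasible vector with sum $\Gamma$. We use this vector to condition the branch of $y$ to have length about $\Gamma$, leaving the keys of low level untouched. By Lemma~\ref{lem:shrink}, we can arrange that the conditioning at distances above $r$ multiplies probabilities by much less than $1/m(B(y,r))$. So the deepest gap is still unlikely to be close to $y$, although $y$ is now deep. Some gap which leaves the branch before the conditioning starts must then be at least as deep as $y$, and such a gap is also present without the conditioning.

Section~\ref{sec:properties} proves Proposition~\ref{prop:ancestors}, Lemma~\ref{lem:shrink} and some other tools. Section~\ref{sec:height} proves Theorems~\ref{thm:main} and~\ref{thm:iid}, and Section~\ref{sec:explicit} proves the explicit formulas. Throughout, $C$ and the constants in $O(\cdot)$ are universal unless stated otherwise, and $C$ may change from line to line.

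\subsection{Related work}

For equal weights, Devroye's theorem was refined by Reed~\cite{Reed} and Drmota~\cite{Drm}, who showed that the variance of the height is bounded. For non-uniform insertion orders, the closest works are those on Mallows trees~\cite{ABC}, on record-biased trees~\cite{Cor}, and on samples from permutons with a regular density~\cite{CDF}. Each of them compares parts of the tree with the uniform model. The decomposition along the rightmost path that we use in Section~\ref{sec:explicit} is taken from~\cite{ABC,Cor}. For general weights, individual depths and search costs are well understood~\cite{AM,SA,Wild}, and Wild~\cite{Wild} gives a logarithmic upper bound on the height in the presence of equal keys. To our knowledge, neither the first order of the height nor its concentration was known in this generality.

The shape of \eqref{eq:Gamma} comes from the majorizing measures of Fernique~\cite{Fer} and Talagrand~\cite{Tal87,Tal}. These describe suprema of stochastic processes up to constant factors, whereas here the factor is $1+o(1)$. Cumulative constraints such as \eqref{eq:feasible} appear in the generalized random energy model~\cite{BK}, and first-passage percolation on general trees was studied by Lyons and Pemantle~\cite{LP}. The idea that the law of the maximizer is the natural majorizing measure goes back to Fernique; see~\cite{Tal}. Changing the measure along one branch is the spine method of~\cite{LPP}. Planting arguments also appear in the recent Bayesian proofs of the majorizing measure theorem and of the Bernoulli theorem, by Zadik~\cite{Zad} and by Liu and Zadik~\cite{LZ}.

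\section{Properties of weighted trees}\label{sec:properties}

\subsection{Generating weighted trees}\label{subsec:generating}

Give each key $j$ an independent exponential clock of rate $w_j$, and insert the keys when their clocks ring. By the memoryless property, this generates $T_w$. A key $j$ is an ancestor of a gap $y$ exactly when it rings before all other keys between $y$ and $j$. In particular,
\begin{equation}\label{eq:monotone}
\xi_{y,j}\leq\xi_{z,j}\qquad\text{if }y\leq z<j\text{ or }j\leq z\leq y.
\end{equation}
Similarly, deleting the keys outside an interval does not change the ancestor relation among the remaining keys. So $h(T_w)$ stochastically dominates the height of the weighted tree on any interval of keys.

\begin{proof}[Proof of Proposition~\ref{prop:ancestors}]
We use induction on $n$, the empty tree being trivial. Fix $A\subset[n]$. Let $\pi_j=p_{y,j}$ for $j\in A$ and $\pi_j=1-p_{y,j}$ for $j\notin A$. We claim that
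\[
\PP\big(\text{the set of ancestors of $y$ is $A$, and the root is larger than $y$}\big)=\frac{x_n-x_y}{x_n}\prod_{j\in[n]}\pi_j.
\]
If $A$ has no element larger than $y$, both sides vanish, since either $y=n$ or $\pi_{y+1}=0$. Otherwise the root must be $k=\max A$, and by induction the left side equals $(w_k/x_n)\prod_{j<k}\pi_j$. For $j>k$ we have $\pi_j=d_{y,j-1}/d_{y,j}$, so $\prod_{j\geq k}\pi_j=w_k/(x_n-x_y)$. This proves the claim. Together with the symmetric identity for a root to the left of $y$, it gives both statements.
\end{proof}

The vector $(p_{y,j})_j$ is $(m,y)$-feasible for every $m$, so $\EE[D_y]\leq\Gamma$. Moreover $\sum_y2^{-D_y}=1$, so $\sum_y2^{-\EE[D_y]}\leq1$ by Jensen's inequality. Therefore
\begin{equation}\label{eq:basic}
\log_2(n+1)\leq\max_y\sum_jp_{y,j}\leq\Gamma.
\end{equation}
Proposition~\ref{prop:ancestors} and a union bound then give
\begin{equation}\label{eq:crude}
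\EE\big[e^{D_y}\big]\leq e^{2\Gamma}\qquad\text{and}\qquad\PP(H\geq u)\leq e^{3\Gamma-u}.
\end{equation}
We also record that, for any numbers $0\leq\ell_0<\ell_1<\cdots$ and $0<r\leq r'$,
\begin{equation}\label{eq:harmonic}
\sum_{j\geq1:\,r\leq\ell_j\leq r'}\frac{\ell_j-\ell_{j-1}}{\ell_j}\leq1+\log\frac{r'}r.
\end{equation}
Indeed, the first term is at most $1$, and each later term is at most $\log(\ell_j/\ell_{j-1})$.

\subsection{The geometry of the gaps}

The weights may span arbitrarily many orders of magnitude, but only $O(\Gamma)$ of them are seen from any one gap. Diameters of sets of gaps are measured with the positions $x_y$.

\begin{lemma}\label{lem:partition}
Let $z$ be a gap and $\eta\in(0,1]$. The gaps can be partitioned into at most $9\Gamma/\eta$ intervals so that, for every $y$, the interval containing $y$ has diameter at most $\eta|x_y-x_z|$.
\end{lemma}

\begin{proof}
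Let $\{z\}$ be one class. On each side of $z$, cut each range of distances $[2^i,2^{i+1})$, $i\in\mathbb Z$, into $\lceil1/\eta\rceil\leq2/\eta$ equal parts, and group the gaps accordingly. It suffices to show that at most $4\Gamma$ of these ranges contain a gap.

Suppose that $u$ ranges on the right of $z$ contain a gap. Choosing a gap in every second such range gives $z=y_0<y_1<\cdots<y_{\lceil u/2\rceil}$ with $x_{y_l}-x_z\geq2(x_{y_{l-1}}-x_z)$. Hence
\[
\sum_{y_{l-1}<j\leq y_l}p_{z,j}\geq\frac{x_{y_l}-x_{y_{l-1}}}{x_{y_l}-x_z}\geq\frac12,
\]
and so $u\leq4\sum_{j>z}p_{z,j}$. Add the corresponding bound on the left, and use \eqref{eq:basic}.
\end{proof}

\begin{cor}\label{cor:smooth}
For every probability measure $m$ on the gaps and every $\eta\in(0,1]$, there is a probability measure $\widetilde m$ such that, for all $y$ and $r>0$,
\[
\widetilde m(y)\geq\frac1{2(n+1)}\qquad\text{and}\qquad\widetilde m\big(B(y,\eta r)\big)\geq\frac{\eta}{18\Gamma}\,m\big(B(y,r)\big).
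\]
\end{cor}

\begin{proof}
With probability $1/2$, output a uniform gap. Otherwise draw $z$ from $m$, choose a uniform interval of the partition given by Lemma~\ref{lem:partition} for $z$, and output its first gap. Let $\widetilde m$ be the law of the output. If $z\in B(y,r)$, the interval containing $y$ is a subset of $B(y,\eta r)$, and the second bound follows.
\end{proof}

\subsection{The cost of a deviation}

We have $I(a,p)=\sup_{\beta\geq0}\{\beta a-\log(1-p+pe^\beta)\}$. Thus $I$ is convex and non-decreasing in $a$, and non-increasing in $p$. Furthermore,
\begin{equation}\label{eq:I}
(a-p)_+^2\leq2aI(a,p)\qquad\text{and}\qquad I(\gamma a,\gamma p)\leq I(a,p)\quad\text{for }\gamma\in(0,1].
\end{equation}
The first bound holds because the second derivative of $I(\cdot,p)$ is at least $1/a$ on $(p,a)$. The second is the data processing inequality for relative entropy.

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
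Relabel the keys so that $S_1\leq\cdots\leq S_n$. Let $\kappa_j=I(a_j,p_j)$ and $c_j=\kappa_1+\cdots+\kappa_j$. Let $g(c)=(\sqrt c-\sigma)_+^2$, so that $1-g'(c)=\min\{1,\sigma/\sqrt c\}$. If $\kappa_j=0$, set $\lambda_j=1$. Otherwise set $\lambda_j=(g(c_j)-g(c_{j-1}))/\kappa_j\in[0,1]$. Define $b_j=p_j+\lambda_j(a_j-p_j)$, and note that $0\leq b_j\leq a_j$.

By convexity, $I(b_j,p_j)\leq\lambda_j\kappa_j=g(c_j)-g(c_{j-1})$. Summing over $j$ gives the second claim. By \eqref{eq:I}, the Cauchy--Schwarz inequality and Jensen's inequality,
\[
\Big(\sum_j(a_j-b_j)\Big)^2\leq2A\sum_j(1-\lambda_j)^2\kappa_j\leq2A\int_0^\kappa\big(1-g'(c)\big)^2dc\leq2A\sigma^2(1+\log_+\kappa),
\]
which is the first claim.
\end{proof}

We will need Chernoff's bound, in the form given by Csisz\'ar's argument~\cite{Csi}, and a converse to it.

\begin{lemma}\label{lem:chernoff}
Let $N=\sum_{j\in J}\xi_j$ be a finite sum of independent Bernoulli variables with parameters $p_j\in(0,1]$.
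\begin{enumerate}
\item[(i)] For every integer $0\leq u\leq|J|$,
\[
\PP(N\geq u)\leq\exp\Big(-\min\Big\{\sum_jI(a_j,p_j):a\in[0,1]^J,\ \sum_ja_j\geq u\Big\}\Big).
\]
\item[(ii)] For every $b\in[0,1]^J$,
\[
\PP\Big(N\geq\Big\lfloor\sum_jb_j\Big\rfloor\Big)\geq\frac{\exp\big(-\sum_jI(b_j,p_j)\big)}{e\big(1+\sum_j(b_j+p_j)\big)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The law of $\xi$ given $\{N\geq u\}$ has relative entropy $-\log\PP(N\geq u)$ with respect to the law of $\xi$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. Now take $a_j=\EE[\xi_j\mid N\geq u]$.

(ii) Let $N'$ be a sum of independent Bernoulli variables with parameters $\max\{b_j,p_j\}$, and let $\beta=\EE[N']$. Put $\psi(i)=-\log\PP(N\geq i)$ for $0\leq i\leq|J|$. The sequence $\PP(N\geq i)$ is a convolution of Bernoulli laws with the indicator of a half-line, so it is log-concave. Hence the linear interpolation of $\psi$ is convex and non-decreasing. The entropy of $N'$ is at most that of the geometric law on $\{0,1,\ldots\}$ with mean $\beta$, which is at most $1+\log(1+\beta)$. The data processing inequality and Jensen's inequality give
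\begin{align*}
\sum_jI(b_j,p_j)\geq\sum_i\PP(N'=i)\log\frac{\PP(N'=i)}{\PP(N=i)}&\geq\EE\big[\psi(N')\big]-1-\log(1+\beta)\\
&\geq\psi(\lfloor\beta\rfloor)-1-\log(1+\beta).
\end{align*}
Since $\sum_jb_j\leq\beta\leq\sum_j(b_j+p_j)$, the claim follows.
\end{proof}

\section{The height of weighted trees}\label{sec:height}

In this section, $\Gamma_0$ is a sufficiently large universal constant.

\subsection{Lower bound on the height}

\begin{prop}\label{prop:lower}
If $\Gamma\geq\Gamma_0$ and $\log\Gamma\leq t\leq\Gamma$, then $\PP\big(H<\Gamma-C\sqrt{t\,\Gamma\log\Gamma}\big)\leq3e^{-2t}$.
\end{prop}

\begin{proof}
\textbf{Step 1: choosing a branch.} Let $y^*$ be the leftmost gap of depth $H$, and let $m^*$ be its law. Let $\eta=e^{-4t}$, and let $m$ be the measure obtained from $m^*$ by Corollary~\ref{cor:smooth}. Since $18\Gamma\leq e^{2t}$,
\begin{equation}\label{eq:argmax}
\PP\big(y^*\in B(y,r/\eta)\big)\leq e^{6t}\,m\big(B(y,r)\big)\qquad\text{for all $y$ and $r>0$}.
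\end{equation}
By \eqref{eq:Gamma}, there are a gap $y$ and an $(m,y)$-feasible vector with sum at least $\Gamma$. After scaling the vector down, we may assume that its sum is exactly $\Gamma$. We fix this $y$ and write $d_j,p_j,S_j,\xi_j,D$ for $d_{y,j},p_{y,j},S_{y,j},\xi_{y,j},D_y$.

By \eqref{eq:basic}, all levels satisfy $S_j\leq\log(2(n+1))\leq\Gamma$. So the total cost of our vector is at most $\Gamma$. With $K=\lfloor\sqrt{\Gamma/t}\rfloor$, the keys are partitioned into the blocks
\[
J_0=\{j:S_j\leq16t\},\qquad J_k=\big\{j:(k+3)^2t<S_j\leq(k+4)^2t\big\}\quad(1\leq k\leq K).
\]
Lemma~\ref{lem:shrink} with $\sigma=4\sqrt t$ gives a vector $b$ such that
\begin{equation}\label{eq:b}
\Gamma-C\sqrt{t\,\Gamma\log\Gamma}\leq\sum_jb_j\leq\Gamma,\qquad\sum_{j\in J_0\cup\cdots\cup J_k}I(b_j,p_j)\leq k^2t\quad(0\leq k\leq K).
\end{equation}

\smallskip
\textbf{Step 2: making the branch long.} For $1\leq k\leq K$, let
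\[
E_k=\Big\{\sum_{j\in J_k}\xi_j\geq\Big\lfloor\sum_{j\in J_k}b_j\Big\rfloor\Big\}.
\]
These events are independent, and increasing in $\xi$. We have $e(1+2\Gamma)\leq e^{2t}$, so Lemma~\ref{lem:chernoff}(ii) and \eqref{eq:b} give
\begin{equation}\label{eq:PE}
\PP(E_1)\cdots\PP(E_k)\geq e^{-(k^2+2k)t}.
\end{equation}
Let $E=E_1\cap\cdots\cap E_K$ and $\QQ=\PP(\,\cdot\mid E)$. Then $\PP(E)\geq e^{-3\Gamma}$, and by \eqref{eq:crude},
\begin{equation}\label{eq:QD}
\EE_\QQ[D]\leq\log\EE_\QQ\big[e^D\big]\leq5\Gamma.
\end{equation}
The case $k=0$ of \eqref{eq:b} says that $b_j\leq p_j$ on $J_0$. The sum $\sum_{j\in J_0}\xi_j$ has the same law under $\QQ$ and $\PP$, and its mean lies between $\sum_{j\in J_0}b_j$ and $\Gamma$. By the Chernoff bound for lower tails, it falls $2\sqrt{t\Gamma}$ below its mean with probability at most $e^{-2t}$. Therefore
\begin{equation}\label{eq:long}
\QQ(D<u)\leq e^{-2t},\qquad\text{where }u=\sum_jb_j-K-2\sqrt{t\Gamma}\geq\Gamma-C\sqrt{t\,\Gamma\log\Gamma}.
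\end{equation}

\smallskip
\textbf{Step 3: exploring the branch.} Let $j_1,\ldots,j_D$ be the ancestors of $y$, starting from the root. Let $\cK_i$ be the interval of keys in the subtree rooted at $j_i$, and let $\omega_i$ be its total weight. For $i>D$, set $\cK_i=\emptyset$. Call \emph{$i$-th side tree} the subtree of $j_i$, left or right, which does not contain $y$; it may be a single gap. Let $H_i$ be the largest depth in $T_w$ of a gap of this side tree.

Let $\cF_i$ be generated by the first $\min\{i,D\}$ ancestors and their side trees. Then $\cK_{i+1}$ is $\cF_i$-measurable. Under $\PP$ and given $\cF_i$, the unexplored part of the tree is a weighted tree on $\cK_{i+1}$. So the variables $\xi_j$ with $j\notin\cK_{i+1}$ are known, and by Proposition~\ref{prop:ancestors} the others are independent with their original parameters $p_j$.

For $i\leq D$, let $k(i)$ be the largest $k$ such that $J_k$ contains one of $j_1,\ldots,j_i$. If $k>k(i)$, all known variables of the block $J_k$ are zero. As $E_k$ is increasing, this implies that $\PP(E_k\mid\cF_i)\leq\PP(E_k)$. Hence, by \eqref{eq:PE}, on the event $\{i\leq D\}$,
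\[
\frac{d\QQ}{d\PP}\bigg|_{\cF_i}=\prod_{k=1}^K\frac{\PP(E_k\mid\cF_i)}{\PP(E_k)}\leq e^{(k(i)^2+2k(i))t}.
\]
Now fix $k\geq0$ and events $A_i\in\cF_i$ with $A_i\subset\{i\leq D,\,k(i)=k\}$. Decomposing according to the first $A_i$ that occurs gives
\begin{equation}\label{eq:transfer}
\QQ\Big(\bigcup_iA_i\Big)\leq e^{(k^2+2k)t}\,\PP\Big(\bigcup_iA_i\Big).
\end{equation}

\smallskip
\textbf{Step 4: the branch does not skip scales.} We claim that
\begin{equation}\label{eq:skip}
\QQ\big(\exists i\leq D:\ d_{j_i}<\eta\omega_i\big)\leq e^{-2t}.
\end{equation}
Work under $\PP'=\PP(\,\cdot\mid\cF_{i-1})$, on the event $\{D\geq i\}\in\cF_{i-1}$. The event $\{j_i>y,\ d_{j_i}<\eta\omega_i\}$ has probability at most $\eta$, because the keys in question have total weight less than $\eta\omega_i$. It equals $O\cap O'$, where
\[
O=\{j_i>y\},\qquad O'=\big\{\xi_j=0\text{ for all }j\in\cK_i\text{ with }j>y\text{ and }d_j\geq\eta\omega_i\big\}.
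\]
By Proposition~\ref{prop:ancestors}, $O$ is independent of $\xi$ under $\PP'$. The event $O'$ is decreasing in $\xi$ and $E$ is increasing, so they are negatively correlated by Harris's inequality~\cite{Har}. Thus
\[
\PP'(O\cap O'\cap E)\leq\PP'(O)\,\PP'(O')\,\PP'(E)=\PP'(O\cap O')\,\PP'(E)\leq\eta\,\PP'(E).
\]
The same holds on the left of $y$, so $\QQ(d_{j_i}<\eta\omega_i\mid\cF_{i-1})\leq2\eta$ on $\{D\geq i\}$. Summing over $i$ and using \eqref{eq:QD} bounds the probability in \eqref{eq:skip} by $10\eta\Gamma\leq e^{-2t}$.

\smallskip
\textbf{Step 5: the deepest side tree is an early one.} Call $i\leq D$ a \emph{leader} if $H_i>H_l$ for all $l<i$. This event belongs to $\cF_i$. If $i$ is a leader, every gap of maximal depth descends from $j_i$, and so $y^*\in B(y,\omega_i)$.

For $k\geq1$ with $J_k\neq\emptyset$, let $r_k=\max_{j\in J_k}d_j$, so that $m(B(y,r_k))\leq e^{-(k+3)^2t}$. Let $G_k$ be the event that some leader $i$ has $k(i)=k$ and $\omega_i\leq r_k/\eta$. By \eqref{eq:transfer} and \eqref{eq:argmax},
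\[
\QQ(G_k)\leq e^{(k^2+2k)t}\,\PP\big(y^*\in B(y,r_k/\eta)\big)\leq e^{(k^2+2k+6-(k+3)^2)t}=e^{-(4k+3)t}.
\]
These bounds sum to at most $e^{-2t}$.

Suppose that no $G_k$ occurs, and that neither of the events in \eqref{eq:long} and \eqref{eq:skip} occurs. Let $i$ be the last leader. Then $H_i\geq H_D\geq D\geq u$. If $k(i)=k\geq1$, then $j_l\in J_k$ for some $l\leq i$. This gives $\omega_i\leq\omega_l\leq d_{j_l}/\eta\leq r_k/\eta$, so that $G_k$ occurs, a contradiction. Hence $k(i)=0$, and we have shown that
\[
\QQ\big(\exists i\leq D:\ k(i)=0\text{ and }H_i\geq u\big)\geq1-3e^{-2t}.
\]
By \eqref{eq:transfer} with $k=0$, the same bound holds under $\PP$. Since $H\geq H_i$, the proof is complete.
\end{proof}

\subsection{Upper bound on the height}

\begin{prop}\label{prop:upper}
If $\Gamma\geq\Gamma_0$ and $\log\Gamma\leq t\leq\Gamma$, then $\PP\big(\sqrt H>\sqrt\Gamma+C\sqrt{t\log\Gamma}\big)\leq e^{-2t}$.
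\end{prop}

\begin{proof}
Fix a measure $m$ for which all feasible vectors, at all gaps, have sum at most $\Gamma+1$. Let $\eta=1/\Gamma$. Let $K$ be the least positive integer with $K^2t\geq\log(n+1)$, and note that $(K-1)^2t\leq\Gamma$.

\smallskip
\textbf{Step 1: nested partitions.} For $1\leq k<K$, let $Z_k$ be the set of gaps at which the distribution function of $m$ first reaches one of the positive multiples of $e^{-k^2t}$. Every interval of gaps with mass at least $e^{-k^2t}$ meets $Z_k$. Let $Z_K$ be the set of all gaps. In all cases $|Z_k|\leq e^{k^2t}$.

Let $\cP_k$ be the common refinement of the partitions given by Lemma~\ref{lem:partition} for $z\in Z_1\cup\cdots\cup Z_k$. These are partitions into intervals, so the number of classes of the refinement is at most the sum of their numbers of classes:
\begin{equation}\label{eq:count}
|\cP_k|\leq9\Gamma^2ke^{k^2t}\leq e^{(k^2+3)t}.
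\end{equation}
The partitions $\cP_k$ are nested, and $\cP_K$ consists of singletons. Let $Y_k(y)$ be the class of $y$ in $\cP_k$. For an interval $Y$ of gaps, let
\[
A(Y)=\big\{j\in[n]:\diam Y\leq2\eta d_{z,j}\text{ for all }z\in Y\big\}.
\]
Since $2\eta<1$, no key of $A(Y)$ lies between two gaps of $Y$. The sets $A(Y_k(y))$ increase with $k$, and the last one is $[n]$. We claim that
\begin{equation}\label{eq:captured}
S_{y,j}\leq k^2t\quad\Longrightarrow\quad j\in A(Y_k(y)).
\end{equation}
Indeed, in this case $B(y,d_{y,j})$ meets $Z_k$, so $\diam Y_k(y)\leq\eta d_{y,j}$. As $|d_{z,j}-d_{y,j}|\leq|x_z-x_y|$, we get $d_{z,j}\geq d_{y,j}/2$ for all $z\in Y_k(y)$, and \eqref{eq:captured} follows.

Let $J_k(y)$ be the set of keys $j$ for which $k$ is the first index with $j\in A(Y_k(y))$. For $j\in J_k(y)$, put $\bar p_{y,j}=\max_{z\in Y_k(y)}p_{z,j}$. By the definition of $A(Y)$,
\begin{equation}\label{eq:pbar}
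p_{y,j}\leq\bar p_{y,j}\leq(1+2\eta)p_{y,j}.
\end{equation}

\smallskip
\textbf{Step 2: a union bound for each partition.} Define
\[
F_{k,y}(u)=\min\Big\{\sum_{j\in J_k(y)}I(a_j,\bar p_{y,j}):\ a_j\in[0,1],\ \sum_{j\in J_k(y)}a_j\geq u\Big\},\qquad U_k(y)=F_{k,y}\Big(\sum_{j\in J_k(y)}\xi_{y,j}\Big).
\]
Fix $k$ and $Y\in\cP_k$. For $i\leq k$, the set $J_i(y)$, the numbers $(\bar p_{y,j})_{j\in J_i(y)}$ and the non-decreasing function $F_{i,y}$ are the same for all $y\in Y$.

Let $j\in A(Y)$. By \eqref{eq:monotone}, the variable $\max_{y\in Y}\xi_{y,j}$ equals $\xi_{\max Y,j}$ if $j$ is to the right of $Y$, and $\xi_{\min Y,j}$ if $j$ is to the left. The two sides use disjoint sets of clocks. So, by Proposition~\ref{prop:ancestors}, these maxima are independent Bernoulli variables, and their parameters are at most $\bar p_{y,j}$. Let $N_i$ be their sum over $J_i(y)$. Lemma~\ref{lem:chernoff}(i) gives $\PP(N_i\geq u)\leq e^{-F_{i,y}(u)}$, and hence $\PP(F_{i,y}(N_i)\geq x)\leq e^{-x}$ for all $x\geq0$.

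It follows that $\max_{y\in Y}(U_1(y)+\cdots+U_k(y))$ is stochastically dominated by a sum of $k$ independent standard exponential variables. For any $\epsilon\in(0,1)$, such a sum exceeds $x$ with probability at most $\epsilon^{-k}e^{-(1-\epsilon)x}$. Take $x=(k+3)^2t$ and $\epsilon=1/(k+3)$, and note that $k+3\leq\Gamma\leq e^t$. With \eqref{eq:count}, we obtain
\[
\PP\Big(\exists y:\ U_1(y)+\cdots+U_k(y)>(k+3)^2t\Big)\leq e^{(k^2+3+k-(k+2)(k+3))t}=e^{-(4k+3)t}.
\]
So, with probability at least $1-e^{-2t}$,
\begin{equation}\label{eq:good}
U_1(y)+\cdots+U_k(y)\leq(k+3)^2t\qquad\text{for all $y$ and all $k\leq K$}.
\end{equation}

\smallskip
\textbf{Step 3: every branch is nearly feasible.} Assume \eqref{eq:good} and fix $y$. Concatenate minimizers for $U_1(y),\ldots,U_K(y)$ into a vector $\bar a\in[0,1]^n$, and set $a_j=\bar a_jp_{y,j}/\bar p_{y,j}$. By \eqref{eq:pbar}, its sum $A$ is at least $D_y/(1+2\eta)$. By \eqref{eq:I}, we have $I(a_j,p_{y,j})\leq I(\bar a_j,\bar p_{y,j})$.

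For $s\geq0$, apply \eqref{eq:captured} and \eqref{eq:good} with $k=\min\{K,\lfloor\sqrt{s/t}\rfloor+1\}$, recalling that $A(Y_K(y))=[n]$. This gives
\[
\sum_{j:\,S_{y,j}\leq s}I(a_j,p_{y,j})\leq\big(\sqrt s+4\sqrt t\big)^2.
\]
The total cost of $a$ is at most $(K+3)^2t\leq25\Gamma$. Lemma~\ref{lem:shrink} with $\sigma=4\sqrt t$ therefore gives an $(m,y)$-feasible vector with sum at least $A-C\sqrt{At\log\Gamma}$. By the choice of $m$, this sum is at most $\Gamma+1$. Hence $\sqrt A\leq\sqrt{\Gamma+1}+C\sqrt{t\log\Gamma}$. Since $D_y\leq(1+2/\Gamma)A$ and $y$ is arbitrary, the result follows.
\end{proof}

\subsection{Convergence of the height}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Gamma\geq\Gamma_0$ and $t\log\Gamma\leq\Gamma$, the tail bound follows from Propositions~\ref{prop:lower} and~\ref{prop:upper}, because $t\log\Gamma\leq\sqrt{t\,\Gamma\log\Gamma}$ and $4e^{-2t}\leq e^{-t}$. In all other cases $\Gamma\leq C\sqrt{t\,\Gamma\log\Gamma}$, where we use that $t\geq\log\Gamma\geq\log\log_23>0$. The tail bound then follows from \eqref{eq:crude} with $u=3\Gamma+t$. Integrating the tail gives the moment bound, and \eqref{eq:basic} gives the uniform convergence.
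\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Let $w=w(\mu,N)$ have $n$ entries, and call $(x_{j-1},x_j)$ the $j$-th \emph{cell}. Every atom interval lies in a single cell. Every cell is either an atom interval or \emph{short}, meaning that its length is at most $1/N$. At most two of the points $x_y$ lie strictly between two consecutive grid points.

Let $U_1,U_2,\ldots$ be independent and uniform on $(0,1)$. Build $T_{\mu,N}$ from the values $F^{-1}(U_i)$, $i\leq N$. Build $T_w$ by inserting the cells in the order in which the infinite sequence hits them. Say that $U_i$ is \emph{visible from $x$} if no earlier sample lies between $x$ and $U_i$. A cell is an ancestor of the gap $y$ if and only if it contains a sample visible from $x_y$, and then its first sample is visible from $x_y$.

Let $\lambda=\log n\leq\Gamma$ and $\delta\in(0,1)$. A sum of independent Bernoulli variables with mean $M$ is at least $u$ with probability at most $(eM/u)^u$. We claim that, with probability tending to one as $n\to\infty$, we have $H\leq2\Gamma$ and the following hold for all gaps $y$.
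\begin{enumerate}
\item[(a)] At most $\delta\lambda$ of $U_1,\ldots,U_N$ lie within distance $\sqrt\lambda/N$ of $x_y$.
\item[(b)] At most $\delta\lambda$ ancestors $j$ of $y$ have $d_{y,j}\leq2\lambda/N$.
\item[(c)] Every sample visible from $x_y$ at distance more than $2\lambda/N$ has index at most $N$.
\item[(d)] The samples visible from $x_y$ at distance more than $\sqrt\lambda/N$ take at most $D_y+2\delta\Gamma$ distinct values under $F^{-1}$.
\end{enumerate}
The bound on $H$ comes from Theorem~\ref{thm:main}. The count in (a) has mean at most $2\sqrt\lambda$, and the count in (b) has mean $O(\log\lambda)$ by \eqref{eq:harmonic}. So each of (a) and (b) fails for a given $y$ with probability $o(1/n)$. For (c), an interval of length $2\lambda/N$ in $[0,1]$ misses $U_1,\ldots,U_N$ with probability at most $n^{-2}$.

For (d), consider the successive visible samples on one side of $x_y$. Each is uniform between $x_y$ and the previous one. Call such a sample a \emph{trial} if it lies in a short cell and at distance more than $\sqrt\lambda/N$ from $x_y$. Call a trial a \emph{repeat} if the next visible sample lies in the same cell; this has conditional probability at most $\lambda^{-1/2}$. The number of values in (d) is at most $D_y$ plus the number of repeats on both sides. Trials which are not repeats lie in distinct ancestors of $y$. So, if $D_y\leq2\Gamma$ and one side has at least $\delta\Gamma$ repeats, then at least $\delta\Gamma$ of the first $\lfloor4\Gamma\rfloor$ trials on that side are repeats. This has probability at most $2^{4\Gamma}\lambda^{-\delta\Gamma/2}=o(1/n)$, and the claim follows.

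Assume now that (a)--(d) hold, and let $y$ be a gap of depth $H$. By (b) and (c), all but at most $\delta\lambda+2$ of its ancestors are first hit by time $N$. Their first samples are visible from $x_y$ and carry new values, so they lie on a single branch of $T_{\mu,N}$. Hence $h(T_{\mu,N})\geq H-\delta\lambda-3$.

Conversely, let $U_l$ create a deepest node of $T_{\mu,N}$. The samples which create its ancestors have distinct values and are visible from $U_l$. Let $U_f$ be the first sample in the cell of $U_l$. Choose an endpoint $x_y$ of this cell such that $U_l$ lies weakly between $U_f$ and $x_y$. An ancestor outside the cell, on the side of $x_y$, is visible from $x_y$. An ancestor outside the cell on the other side precedes $U_f$, so it is also visible from $x_y$. Ancestors inside the cell exist only if the cell is short, and they are then counted in (a). Thus (a) and (d) give $h(T_{\mu,N})\leq H+3\delta\Gamma$. Since $\delta$ is arbitrary, Theorem~\ref{thm:main} completes the proof.
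\end{proof}

\section{Explicit formulas for the height}\label{sec:explicit}

\subsection{Entropy bounds}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $\alpha=c^*/2$. The equation defining $c^*$ gives
\[
\log\alpha=\frac{c^*-1}{c^*}\qquad\text{and}\qquad\alpha\log\alpha-\alpha+1=\frac12.
\]

For the upper bound, let $\lambda=1+\log(1/\min_jw_j)$ and take $m$ uniform. A feasible vector has total cost at most $\log(n+1)\leq\lambda$, and $\sum_jp_{y,j}\leq2\lambda$ by \eqref{eq:harmonic}. Since $I(a,p)\geq a\log\alpha-(\alpha-1)p$, we get $\log\alpha\cdot\sum_ja_j\leq(c^*-1)\lambda$. That is, $\sum_ja_j\leq c^*\lambda$.

For the lower bound, fix any $m$ and view it as a measure on the positions $x_y$. Let $X$ be uniform on $(0,1)$, and let $i$ be the key with $x_{i-1}<X\leq x_i$. We work at the gap $y=i$. For $j\neq i$, let $\ell_j$ be the total weight of the keys from $i$ to $j$, both included. Then $\ell_j\geq d_{y,j}$, so $q_j=w_j/\ell_j$ is at most $p_{y,j}$. Put
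\[
\chi=\sum_{j\neq i}q_j^2,\qquad Z=\max\Big\{1,\ \sup_{r>0}\frac{m([X-2r,X+2r])}r\Big\}.
\]
The Hardy--Littlewood maximal inequality gives $\PP(Z>z)\leq C/z$, so $\EE[\log Z]\leq C$. Also, $e^{-S_{y,j}}\leq Z\ell_j$ for all $j\neq i$.

Let $f\geq0$ be increasing on $(0,1)$. Fixing $j$ and comparing the sum over $i$ with an integral, we find
\[
\EE\Big[\sum_{j\neq i}f(q_j)\Big]\leq\sum_j2\int_0^\infty f\Big(\frac{w_j}{w_j+u}\Big)du=2\int_0^\infty f\Big(\frac1{1+u}\Big)du.
\]
The last integral equals $1$ both for $f(q)=q^2$ and for $f(q)=-\log(1-q)-q$. The first choice gives $\EE[\chi]\leq2$. For the second, note that by telescoping
\[
-\sum_{j\neq i}\log(1-q_j)=\log\frac{x_i(1-x_{i-1})}{w_i^2}\geq\log\frac{X(1-X)}{w_i^2}.
\]
The right side has mean $2\Ent(w)-2$, and so $\EE[\sum_{j\neq i}q_j]\geq2\Ent(w)-4$.

Let $r_0=e^{-1-5\chi}/Z$. Set $a_j=\alpha q_j$ if $j\neq i$, $\alpha q_j\leq1$ and $\ell_j\leq r_0$, and set $a_j=0$ otherwise. When $\alpha q\leq1$, the bounds $\log x\leq x-1$ and $\alpha^2<5$ give
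\[
I(\alpha q,q)\leq\alpha q\log\alpha-(\alpha-1)q(1-\alpha q)\leq\frac q2+5q^2.
\]
A key with $a_j>0$ and $S_{y,j}\leq s$ satisfies $e^{-s}/Z\leq\ell_j\leq r_0$. If there is such a key, \eqref{eq:harmonic} applied on both sides of $i$ gives
\[
\sum_{j:\,S_{y,j}\leq s}I(a_j,p_{y,j})\leq1+\log(r_0Ze^s)+5\chi=s.
\]
So $a$ is $(m,y)$-feasible. If $\alpha q_j>1$, then $\alpha q_j\leq5q_j^2$. Using \eqref{eq:harmonic} again for the keys with $\ell_j>r_0$,
\[
\sum_ja_j\geq\alpha\sum_{j\neq i}q_j-5\chi-2\alpha\Big(1+\log\frac1{r_0}\Big).
\]
The right side has mean at least $c^*\Ent(w)-C$. Hence some gap has a feasible vector with at least this sum, and $m$ was arbitrary.
\end{proof}

The value of $\Gamma$ does not change when all weights are multiplied by a constant, and $\Ent(w)\geq\log(1/\max_jw_j)$ for normalized weights. Thus, for weights with total $W$,
\begin{equation}\label{eq:sandwich}
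c^*\log\frac W{\max_jw_j}-C\leq\Gamma(w)\leq c^*\log\frac W{\min_jw_j}+C.
\end{equation}
The number of keys lies between the two ratios. So the same two bounds hold for $\Gamma(1,\ldots,1)$ on these keys.

\subsection{Monotone weights}\label{subsec:monotone}

Call a key a \emph{record} if it lies on the rightmost path, that is, if it is an ancestor of the last gap. By Proposition~\ref{prop:ancestors}, the keys are records independently, with probabilities $\rho_k$. The left subtree of a record $k$ consists of the keys strictly between $k$ and the previous record; we call this set the \emph{block} of $k$. Given the records, the blocks carry independent weighted trees.

Write $W_k=w_k+\cdots+w_n$. Whatever the records smaller than $a$, the first record $k\geq a$ equals $j$ with probability $w_j/W_a$. Hence, for this $k$, for any weights and any $\epsilon>0$,
\begin{equation}\label{eq:next}
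\PP(W_k\leq\epsilon W_a)\leq\epsilon\qquad\text{and}\qquad\PP(w_a+\cdots+w_k\leq\epsilon W_a)\leq\epsilon.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
We may assume that $\Psi$ is large. Let $R_k$ be the number of records in $[k]$. For a record $k$, let $h_k$ be the height of its left subtree in $T$, with $h_k=-1$ if it is empty. Then $h(T)$ is the maximum of $R_k+h_k$ over the records. We have $\EE[R_n]\leq\Psi$. By the maximal form of Bernstein's inequality, with probability $1-O(1/\Psi)$,
\begin{equation}\label{eq:records}
\big|R_k-(\rho_1+\cdots+\rho_k)\big|\leq\sqrt\Psi\log\Psi\qquad\text{for all }k.
\end{equation}

By \eqref{eq:next} with $\epsilon=\Psi^{-2}$, with probability at least $1-1/\Psi$, the block of every record $k$ has total weight at most $\Psi^2W_k$. Each weight in this block is at least $w_k$. By \eqref{eq:sandwich}, every non-empty interval of keys in the block then has
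\[
\Gamma\leq c^*\log(\Psi^2/\rho_k)+C\leq2\Psi,
\]
whether it carries its own weights or equal weights. Condition on the records, and apply Theorem~\ref{thm:main} with $t=2\log\Psi$ to each block with at least two keys. With probability $1-O(1/\Psi)$, all records satisfy $h_k\leq c^*\log(1/\rho_k)+C\sqrt\Psi\log\Psi$. Together with \eqref{eq:records}, this proves the upper bound.

For the lower bound, let $a$ attain the maximum defining $\Psi$. If $1/\rho_a<4\Psi$, it suffices to use $h(T)\geq R_a-1$ and \eqref{eq:records}. Otherwise, let $k$ be the first record with $k\geq a$. By \eqref{eq:next}, with probability at least $1-1/\Psi$,
\[
\frac{w_a+\cdots+w_{k-1}}{w_a}\geq\frac1{\Psi\rho_a}-1\geq\frac1{2\Psi\rho_a}\geq2.
\]
The interval $\{a,\ldots,k-1\}$ lies in the block of $k$, and its largest weight is $w_a$. By \eqref{eq:sandwich}, it has $\Gamma\geq c^*\log(1/\rho_a)-C\log\Psi$, for either choice of weights. Given the records, $h_k$ stochastically dominates the height of the tree on this interval, by Section~\ref{subsec:generating}. Theorem~\ref{thm:main} therefore gives $h_k\geq c^*\log(1/\rho_a)-C\sqrt\Psi\log\Psi$ with probability $1-O(1/\Psi)$. As $R_k\geq R_a$, the lower bound follows from \eqref{eq:records}.
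\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Write $l=n-k+1$, and let $\Psi_k$ be the expression maximized in $\Psi$.

(i) Here $\rho_k=1/(1+q+\cdots+q^{l-1})$, so $\max\{1-q,1/l\}\leq\rho_k\leq1-q+1/l$. Hence
\[
\Psi_k\leq n(1-q)+1+\log(n/l)+c^*\log l\leq n(1-q)+c^*\log n+1.
\]
With $g=1+n(1-q)$, the choice $l=\lceil n/g\rceil$ gives $\Psi_k\geq n(1-q)-1+c^*\log(n/(2g))$.

(ii) The weights $w_k=\rho_k\prod_{j<k}(1-\rho_j)$ satisfy $w_{k+1}/w_k=(n-k)/(\theta+n-k-1)\leq1$. By~\cite[Proposition~1.4]{Cor}, the root of a record-biased tree is $k$ with probability $w_k$. Given $k$, its two subtrees are independent, the left one is a random binary search tree, and the right one is record-biased with the same $\theta$. This is the law of $T_w^\flat$. Comparing the sum with an integral,
\[
\Psi_k=\theta\log\frac{\theta+n}{\theta+n-k}+c^*\log\frac{\theta+n-k}\theta+O(1).
\]
The main term is affine in $\log(\theta+n-k)$, so it is largest at $k=1$ or $k=n$. Thus $\Psi=\max\{c^*,\theta\}\log(1+n/\theta)+O(1)$. This agrees with the stated formula, because $\theta\geq1$ and $\theta\log(1+n/\theta)$ increases with $\theta$.

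(iii) The implicit constants may now depend on $s$. If $s<0$, reverse the order of the keys. Then $\rho_k=(1-s)/l+O(l^{-2})$ and $\Psi_k=(1-s)\log(n/l)+c^*\log l+O(1)$, so $\Psi\sim\max\{1-s,c^*\}\log n$. If $s\geq0$, then $\rho_k=O(1/\min\{k,l\})$, and $\rho_k$ is bounded away from $1$ for $k<n$. So $\rho_1+\cdots+\rho_k=\log(W_1/W_k)+O(1)$, and
\[
\Psi_k=\log(W_1/w_k)+(c^*-1)\log(W_k/w_k)+O(1).
\]
The two logarithms are at most $\log(W_1/w_n)\sim\max\{1,s\}\log n$ and $\log n$ respectively. Both bounds are attained up to $O(1)$ at $k=\lceil n/2\rceil$.
\end{proof}

\subsection{Regenerative permutations}

We first show that $\Gamma$ is stable when the weights are multiplied by a slowly varying factor.

\begin{lemma}\label{lem:distortion}
Let $n\geq2$ and $w'_j=e^{g_j}w_j$, where $\sum_{j<n}|g_{j+1}-g_j|\leq\Delta$. With $M=\max\{\Gamma(w),\Gamma(w')\}$,
\[
\big|\Gamma(w)-\Gamma(w')\big|\leq C\sqrt{(\Delta+\log M)\,M\log M}+\Delta.
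\]
\end{lemma}

\begin{proof}
By symmetry and scaling, assume that $M=\Gamma(w')$ and that $0\leq g_j\leq\Delta$. Primes denote quantities defined from $w'$. We first claim that, for every gap $y$,
\begin{equation}\label{eq:variation}
\sum_j|p'_{y,j}-p_{y,j}|\leq\Delta.
\end{equation}
For $j>y$, let $f_j=\log(d'_{y,j}/d_{y,j})$. We have $f_{y+1}=g_{y+1}$ and $p'_{y,y+1}=p_{y,y+1}$. For $j>y+1$,
\[
|p'_{y,j}-p_{y,j}|\leq\big|\log(1-p'_{y,j})-\log(1-p_{y,j})\big|=|f_j-f_{j-1}|.
\]
As $f_j$ lies between $f_{j-1}$ and $g_j$,
\[
|f_j-f_{j-1}|+|g_j-f_j|=|g_j-f_{j-1}|\leq|g_j-g_{j-1}|+|g_{j-1}-f_{j-1}|.
\]
Summing over $j$ bounds the terms $j>y$ of \eqref{eq:variation} by the variation of $g$ to the right of $y$. The left side of $y$ is treated in the same way, which proves \eqref{eq:variation}.

Fix $m$ for which all feasible vectors for $w$ have sum at most $\Gamma(w)+1$. Let $\widetilde m$ be given by Corollary~\ref{cor:smooth} for $w$, with $\eta=e^{-\Delta}$. Cut $[n]$ into at most $1+\Delta M\leq Me^\Delta$ intervals, on each of which $g$ oscillates by at most $1/M$. Let $Z$ be the set of gaps at their right ends, and let $m'$ be the average of $\widetilde m$ and the uniform measure on $Z$. Write $S'_{y,j}$ for the levels defined by $w'$ and $m'$, and let $\sigma^2=\Delta+\log(36M)$.

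Since $B'(y,d'_{y,j})\supset B(y,e^{-\Delta}d_{y,j})$, we have $S'_{y,j}\leq S_{y,j}+\sigma^2$. Say that $j$ is \emph{near} $y$ if the keys between $y$ and $j$, with $j$ included, lie in a single interval of the cut. In that case $p_{y,j}\geq\gamma p'_{y,j}$, where $\gamma=e^{-1/M}$. Otherwise $B'(y,d'_{y,j})$ meets $Z$, and so $S'_{y,j}\leq\sigma^2$.

Choose $y$ and an $(m',y)$-feasible vector for $w'$ with sum $M$. Its total cost is at most $\log(4(n+1))\leq CM$. Lemma~\ref{lem:shrink} gives $b$ with $M-C\sigma\sqrt{M\log M}\leq\sum_jb_j\leq M$ and
\[
\sum_{j:\,S'_{y,j}\leq s}I(b_j,p'_{y,j})\leq(\sqrt s-\sigma)_+^2\qquad\text{for all }s\geq0.
\]
In particular $b_j\leq p'_{y,j}$ unless $j$ is near $y$. Set $a_j=\gamma b_j$ if $j$ is near $y$, and $a_j=p_{y,j}$ otherwise. By \eqref{eq:I}, $I(a_j,p_{y,j})\leq I(b_j,p'_{y,j})$ for all $j$. Since $(\sqrt{s+\sigma^2}-\sigma)^2\leq s$, the vector $a$ is $(m,y)$-feasible for $w$. Using \eqref{eq:variation}, we conclude that $\Gamma(w)+1\geq\sum_ja_j\geq\sum_jb_j-1-\Delta$.
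\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regenerative}]
We may assume that $\nu$ is large. Add a key $n+1$ with weight $\prod_{j\leq n}(1-V_j)$, and define records, blocks and tail sums $W_k$ as in Section~\ref{subsec:monotone} for the tree on $[n+1]$. Then $W_k=\prod_{j<k}(1-V_j)$. Given the weights, the keys $k\leq n$ are records independently, with probabilities $V_k$. So the pairs $(V_k,\mathbf 1_{\{k\text{ is a record}\}})$, $k\leq n$, are independent and identically distributed. In particular, the number $R$ of records in $[n]$ is binomial with parameters $n$ and $\EE[V_1]$. Moreover, given the set of records, the variables $V_j$ at the other keys are independent and identically distributed.

Let $\cK_1,\ldots,\cK_{R+1}$ be the blocks from left to right, and let $h_1,\ldots,h_{R+1}$ be the heights of their trees, with $-1$ for an empty block. Removing the key $n+1$ moves the last block up by one level, so
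\begin{equation}\label{eq:blocks}
h(T_{(w_1,\ldots,w_n)})=\max_{1\leq i\leq R+1}\big(\min\{i,R\}+h_i\big).
\end{equation}

Let $X_j=-\log(1-V_j)$. For a block $\cK=\{a,\ldots,k-1\}$ we have $\sum_{j\in\cK}X_j=\log(W_a/W_k)$. By \eqref{eq:next}, with probability $1-O(1/\nu)$ this is at most $2\log\nu$ for every block. By the mean value theorem, $w_j/X_j=e^{-\zeta_j}$ for some $\zeta_j$ between $X_1+\cdots+X_{j-1}$ and $X_1+\cdots+X_j$. On the above event, Lemma~\ref{lem:distortion} therefore applies to $X_\cK=(X_j)_{j\in\cK}$ and $w_\cK=(w_j)_{j\in\cK}$, with $\Delta=2\log\nu$.

Write $u\approx v$ if $|u-v|\leq C\sqrt M\log M$, where $M=\max\{u,v,\nu\}$. Theorem~\ref{thm:main} with $t=2\log\max\{\Gamma,\nu\}$ shows that any weighted tree has $h\approx\Gamma$ with probability at least $1-\nu^{-2}$. Condition on the set of records, and let $\cK=\cK_i$ be a block with at least two keys. The weights $X_\cK$ are exchangeable. So an auxiliary tree $T_{X_\cK}$ has, after averaging over $X_\cK$, the law of the tree with equal weights. Applying Theorem~\ref{thm:entropy}, Lemma~\ref{lem:distortion}, and Theorem~\ref{thm:main} three times, we get
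\[
c^*\log|\cK|\approx\Gamma(1,\ldots,1)\approx h(T_{X_\cK})\approx\Gamma(X_\cK)\approx\Gamma(w_\cK)\approx h_i,
\]
unless $\sum_{j\in\cK}X_j>2\log\nu$ or an event of conditional probability at most $3\nu^{-2}$ occurs. The first term is at most $\nu$, so each term in turn is $O(\nu)$. Since $\EE[R]\leq\nu$, with probability $1-O(1/\nu)$ all non-empty blocks satisfy
\[
h_i=c^*\log|\cK_i|+O(\sqrt\nu\log\nu),
\]
and also $R=n\EE[V_1]+O(\sqrt\nu\log\nu)$.

The upper bound now follows from \eqref{eq:blocks}. For the lower bound, if $n<\nu^2$ it suffices to note that the height is at least $R-1$. Otherwise, the last $\lceil n/\nu^2\rceil$ keys of $[n]$ contain no record with probability at least $1-2/\nu$. In that case $|\cK_{R+1}|\geq n/\nu^2$, and the term $i=R+1$ of \eqref{eq:blocks} is at least $\nu-C\sqrt\nu\log\nu$.
\end{proof}

\section{Future work and open questions}

\begin{itemize}
\item We do not know whether the logarithmic factor in Theorem~\ref{thm:main} is needed. Is it true that $\EE|h(T_w)-\Gamma(w)|^2\leq C\,\Gamma(w)$ for all $w$?
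\item Keys inserted at independent times with arbitrary laws, as in the permuton samples of~\cite{CDF}, are not covered by our results. Neither are the general $p$-shifted permutations of~\cite{PT}. In these models the ancestor indicators of a gap need not be independent. It would be interesting to know when their heights are concentrated, and what should then replace the cost in \eqref{eq:feasible}.
\end{itemize}

\end{document}
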